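\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hS}{\widehat{{\bf S}}}

\subjclass[2020]{Primary~47A40, Secondary~81U20}
\keywords{Quantum walk, Generalized eigenfunction, S-matrix, Limiting absorption principle}

\title[A short proof for generalized eigenfunctions and S-matrices of QW]
{A short proof of the S-matrix formula and the characterization of generalized eigenfunctions for position-dependent quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip 14pt

\begin{abstract}
We give a short proof of two theorems of Morioka on position-dependent quantum walks on ${\bf Z}$.
One is the stationary formula for the S-matrix, together with its unitarity.
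The other describes all generalized eigenfunctions by the distorted Fourier transformation.
The key is a uniform $\ell^1$-$\ell^{\infty}$ bound for the resolvent, which comes from a telescoping sum.
The two theorems then follow from resolvent identities and linear algebra in dimension two.
The proof needs no radiation condition, uniqueness theorem, Fredholm theory or Jost solution, and it applies to summable perturbations of the coin.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A quantum walk (QW) whose coin tends to a constant matrix at infinity is a unitary counterpart of a Schr\"odinger operator with a decaying potential.
Suzuki \cite{Su} constructed its wave operators.
Morioka \cite{Mo} developed the time-harmonic theory for exponentially decaying perturbations.
His main results are a formula for the S-matrix \cite[Theorem 5.3]{Mo} and a characterization of the generalized eigenfunctions \cite[Theorem 5.6]{Mo}.
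Their proofs use a division theorem in the spaces of Agmon-H\"ormander \cite{AgHo}, a radiation condition expressed by wave front sets, a Rellich type theorem, the absence of embedded eigenvalues, and the closed range theorem.

Several other works treat parts of this theory.
Maeda et al.\ \cite{MSSSS} constructed Jost solutions for summable perturbations of a non-diagonal coin, and expressed the resolvent kernel through them in order to prove dispersive estimates.
Tate \cite{Ta} derived an eigenfunction expansion of Weyl-Titchmarsh type from transfer matrices.
Tiedra de Aldecoa \cite{Ti} built a general stationary scattering theory for unitary operators, based on limits which exist for almost every spectral parameter, and obtained formulas for the S-matrix which apply to QWs.
Komatsu et al.\ \cite{KKMS} computed the free Green function and the spatial asymptotics of generalized eigenfunctions, quoting the two theorems above from \cite{Mo}.

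\subsection{Model of QW}
On $\mathcal{H}=\ell^2({\bf Z};{\bf C}^2)$ we consider the unitary operators $U=SC$ and $U_0=SC_0$.
Here
$$
(S\psi)(x)=\begin{bmatrix}\psi^{(0)}(x+1)\\ \psi^{(1)}(x-1)\end{bmatrix},
$$
and $C$, $C_0$ act by multiplication by the unitary matrices
$$
C(x)=\begin{bmatrix}a(x)&b(x)\\ c(x)&d(x)\end{bmatrix},\qquad
C_0=\begin{bmatrix}pe^{i\alpha}&qe^{i\beta}\\ -qe^{i(\gamma-\beta)}&pe^{i(\gamma-\alpha)}\end{bmatrix},
$$
with $0<p\leq 1$, $q=\sqrt{1-p^2}$ and $\alpha,\beta,\gamma\in{\bf R}$.
Put $V=U-U_0$ and $v(x)=\|C(x)-C_0\|$.
Our assumptions are the following.

\medskip

{\bf (A-1)} $\sum_{x\in{\bf Z}}v(x)<\infty$.

{\bf (A-2)} $a(x)\neq 0$ for every $x\in{\bf Z}$.

\medskip

\noindent
Since $a(x)\to pe^{i\alpha}$ at infinity, they imply $\inf_x|a(x)|>0$.
The setting of \cite{Mo} is the special case in which $v$ decays exponentially.
The spectral parameter runs over
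$$
J=\{\theta\in{\bf R}/2\pi{\bf Z}\ ;\ |\cos(\theta-\gamma/2)|<p\}.
$$
This union of two open intervals is the set $J_{\gamma}\setminus J_{\gamma,\mathcal{T}}$ of \cite{Mo}.

\subsection{Purpose, summary of result and plan of the paper}
Our purpose is a short, self-contained proof of both main theorems of \cite{Mo}, for every $\theta\in J$.
They are Theorems \ref{thm_S} and \ref{thm_ef} below.

In \S 2, we observe that the solutions of $(U-e^{i\theta})u=0$ form a two-dimensional space of bounded sequences.
From this and the unitarity of $U$ we deduce that the resolvent is bounded from $\ell^1$ to $\ell^{\infty}$, uniformly up to the unit circle.
In \S 3, we treat $U_0$ using only the smoothness of its spectral density, so the free Green function is never computed.
In \S 4, the uniform bound and the identity (\ref{eq_key}) carry the boundary values of the resolvent from $U_0$ over to $U$.
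This is the step which removes the need for a radiation condition and a uniqueness theorem.
The same identity shows that the two distorted Fourier transformations differ by a unitary $2\times 2$ matrix.
In \S 5, a geometric series identifies this matrix with the S-matrix, and a count of dimensions gives all generalized eigenfunctions.

\subsection{Remark}
The individual tools are known, and our contribution is the shorter route through them.
The transfer matrix in \S 2.2 is, up to conventions, that of \cite[Proposition 3.2]{MSSSS}, and the dimension of the solution space is recorded in \cite[Theorem 1.1]{Ta}.
The principle that bounded solutions control the resolvent is familiar from subordinacy theory (see Simon \cite{Si}).
Our proof of Theorem \ref{thm_apriori} is a discrete unitary version of the pointwise energy method, which Datchev-Shapiro \cite{DaSh} applied to integrable potentials on the line.
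The resolvent identities and Abel means in \S\S 4--5 are standard in stationary scattering theory (see \cite{Ya}, \cite{Ti}).

In the setting of \cite{Mo}, we quote no result from spectral or scattering theory.
For general summable $v$ we quote one, the existence of the wave operators (Lemma \ref{lem_WO}).
We do not reprove the auxiliary results of \cite{Mo} which our argument bypasses, such as the description of outgoing solutions by wave front sets.

\subsection{Notation}
We write ${\bf T}={\bf R}/2\pi{\bf Z}$ and $\ell^s=\ell^s({\bf Z};{\bf C}^2)$, with norm $\|\cdot\|_s$.
The pairing $(u,f)=\sum_x(u(x),f(x))_{{\bf C}^2}$ is linear in $u$, and adjoints refer to it.
The operators $U$, $U_0$, $V$ and their adjoints are band matrices, so they act on arbitrary sequences.
For $|z|\neq 1$ we put
$$
G(z)=(U-z)^{-1},\qquad G_0(z)=(U_0-z)^{-1}.
$$
The letter $I$ denotes an arbitrary compact interval in $J$, and
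$$
D_+=\{re^{i\theta}\ ;\ \theta\in I,\ 1/2\leq r<1\},\qquad
D_-=\{re^{i\theta}\ ;\ \theta\in I,\ 1<r\leq 2\}.
$$
Constants $\kappa$ depend only on $I$ and the coins.

\section{Preliminaries}

\subsection{Functional spaces}
An operator $K\in{\bf B}(\ell^1;\ell^{\infty})$ is a bounded family of $2\times 2$ matrices $K(x,y)$, and its norm is $\sup_{x,y}\|K(x,y)\|$.
Hence $K^*$ lies in the same space and has the same norm.
By (A-1), the function $\nu(x)=2(v(x-1)+v(x)+v(x+1))$ is summable, and
\begin{equation}
|(Vu)(x)|+|(V^*u)(x)|\leq\nu(x)\|u\|_{\infty}.
\label{eq_V}
\end{equation}
Suppose that $K_n$ is bounded in ${\bf B}(\ell^1;\ell^{\infty})$ and converges to $K$ in the weak $*$ sense, that is, $(K_nf,g)\to(Kf,g)$ for $f,g\in\ell^1$.
Then (\ref{eq_V}) and dominated convergence give
\begin{equation}
VK_nf\to VKf,\quad V^*K_n^*f\to V^*K^*f\quad\text{in }\ell^1,\qquad f\in\ell^1.
\label{eq_conv}
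\end{equation}

The results of \cite{Mo} are stated in the spaces $\mathcal{B}({\bf Z})$ and $\mathcal{B}^*({\bf Z})$ with norms
$$
\|f\|_{\mathcal{B}}=\sum_{j\geq 0}2^{j/2}\Big(\sum_{2^{j-1}\leq|x|<2^j}|f(x)|^2\Big)^{1/2},\qquad
\|u\|_{\mathcal{B}^*}^2=\sup_{R>1}\frac{1}{R}\sum_{|x|<R}|u(x)|^2,
$$
where the block $j=0$ is read as $\{0\}$.
We only need the continuous inclusions $\mathcal{B}({\bf Z})\subset\ell^1$ and $\ell^{\infty}\subset\mathcal{B}^*({\bf Z})$.
The first follows from the Cauchy-Schwarz inequality, and the second is clear.
They turn our bounds and weak $*$ limits in ${\bf B}(\ell^1;\ell^{\infty})$ into those used in \cite{Mo}.

\subsection{Transfer matrix}
For a sequence $u$, put $w(x)={}^t(u^{(0)}(x-1),u^{(1)}(x))$.
The equation $(U-e^{i\theta})u=h$ says that, for all $x$,
\begin{align*}
a(x)u^{(0)}(x)+b(x)u^{(1)}(x)&=e^{i\theta}u^{(0)}(x-1)+h^{(0)}(x-1),\\
c(x)u^{(0)}(x)+d(x)u^{(1)}(x)&=e^{i\theta}u^{(1)}(x+1)+h^{(1)}(x+1).
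\end{align*}
Solving for $u^{(0)}(x)$ and $u^{(1)}(x+1)$, we find that it is equivalent to
\begin{equation}
w(x+1)=T(x)w(x)+(Lh)(x),
\label{eq_rec}
\end{equation}
where, with $a,b,c,C$ evaluated at $x$,
$$
T(x)=\frac{1}{a}\begin{bmatrix}e^{i\theta}&-b\\ c&e^{-i\theta}\det C\end{bmatrix},\qquad
(Lh)(x)=\frac{1}{a}\begin{bmatrix}h^{(0)}(x-1)\\ e^{-i\theta}\big(c\,h^{(0)}(x-1)-a\,h^{(1)}(x+1)\big)\end{bmatrix}.
$$
The operator $L$ is bounded on $\ell^1$ and on $\ell^2$, uniformly in $\theta$.
Since $C(x)$ is unitary, $|\det T(x)|=|d(x)/a(x)|=1$.
Define $\Phi(x)$ for $x\in{\bf Z}$ by $\Phi(0)=1$ and $\Phi(x+1)=T(x)\Phi(x)$.
For $\theta\in J$ we also put
\begin{equation}
\xi_k(\theta)=\frac{\gamma}{2}-\alpha+(-1)^k\arccos\frac{\cos(\theta-\gamma/2)}{p},\qquad k=1,2.
\label{eq_xi}
\end{equation}
The numbers $e^{i\xi_1}$ and $e^{i\xi_2}$ are distinct and have modulus one.

\begin{lemma}
We have $\|\Phi(x)\|=\|\Phi(x)^{-1}\|\leq\kappa$ for $x\in{\bf Z}$ and $\theta\in I$.
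In particular, for $\theta\in J$ the sequences satisfying $(U-e^{i\theta})u=0$ form a two-dimensional subspace of $\ell^{\infty}$.
\label{lem_bdd}
\end{lemma}

Proof.
Let $T_0$ be the transfer matrix of $C_0$.
Its determinant is $e^{i(\gamma-2\alpha)}$ and its trace is $2p^{-1}e^{i(\gamma/2-\alpha)}\cos(\theta-\gamma/2)$, so its eigenvalues are $e^{i\xi_1}$ and $e^{i\xi_2}$.
Hence there is an invertible matrix $Q$, continuous in $\theta\in I$, such that $Q^{-1}T_0Q$ is unitary.
As $\|T(x)-T_0\|\leq\kappa v(x)$, we get $\|Q^{-1}T(x)Q\|\leq 1+\kappa v(x)$.
By (A-1), all products $T(x)T(x-1)\cdots T(y)$ are therefore uniformly bounded.
For $x\neq 0$, either $\Phi(x)$ or its inverse is such a product.
Finally, a $2\times 2$ matrix whose determinant has modulus one has the same norm as its inverse.
\qed

\subsection{Resolvent estimate}
The next inequality is the analytic core of the paper.

\begin{theorem}
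For $z\in D_+\cup D_-$ and $f\in\ell^1$, we have
$$
\|G(z)f\|_{\infty}\leq\kappa\|f\|_1,\qquad \|G_0(z)f\|_{\infty}\leq\kappa\|f\|_1.
$$
\label{thm_apriori}
\end{theorem}

Proof.
The second estimate is the case $C=C_0$ of the first.
Let $z=re^{i\theta}$ and $u=G(z)f\in\mathcal{H}$.
Since $U$ is unitary,
$$
(1-r^2)\|u\|_2^2=\mathrm{Re}\,(Uu-zu,Uu+zu)=\mathrm{Re}\,(f,(U+z)u),
$$
and hence
\begin{equation}
|1-r|\,\|u\|_2^2\leq\kappa\|f\|_1\|u\|_{\infty}.
\label{eq_unit}
\end{equation}
We apply (\ref{eq_rec}) at the real parameter $\theta$, with $h=f+(r-1)e^{i\theta}u$.
The sequence $\eta(x)=\Phi(x)^{-1}w(x)$ satisfies
$$
\eta(x+1)-\eta(x)=\Phi(x+1)^{-1}\big(Lf+(r-1)e^{i\theta}Lu\big)(x).
$$
By Lemma \ref{lem_bdd}, $\|\eta\|_s$ is comparable to $\|u\|_s$ for $s=2,\infty$.
In particular $\eta$ vanishes at infinity, so telescoping $|\eta(x)|^2$ gives
\begin{align*}
\|\eta\|_{\infty}^2&\leq\sum_{x\in{\bf Z}}|\eta(x+1)-\eta(x)|\,\big(|\eta(x+1)|+|\eta(x)|\big)\\
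&\leq\kappa\big(\|f\|_1\|u\|_{\infty}+|1-r|\,\|u\|_2^2\big).
\end{align*}
Together with (\ref{eq_unit}), this yields $\|u\|_{\infty}^2\leq\kappa\|f\|_1\|u\|_{\infty}$.
Since $\|u\|_{\infty}$ is finite, the theorem follows.
\qed

\section{Position-independent QW}

\subsection{Spectral representation}
The Fourier series $\widehat{f}(\xi)=(2\pi)^{-1/2}\sum_xe^{-ix\xi}f(x)$ turns $U_0$ into multiplication by $\widehat{U}_0(\xi)=\mathrm{diag}(e^{i\xi},e^{-i\xi})\,C_0$.
This matrix has determinant $e^{i\gamma}$ and trace $2pe^{i\gamma/2}\cos(\xi+\alpha-\gamma/2)$.
Thus, for $\theta\in J$, it has the eigenvalue $e^{i\theta}$ exactly when $\xi=\xi_1(\theta)$ or $\xi_2(\theta)$, and the other eigenvalue is then $e^{i(\gamma-\theta)}\neq e^{i\theta}$.
Choose unit eigenvectors ${\bf a}_k(\theta)$ of $\widehat{U}_0(\xi_k(\theta))$ for the eigenvalue $e^{i\theta}$, smooth in $\theta\in J$.
With $\rho(\theta)=|\xi_1'(\theta)|=|\xi_2'(\theta)|$, the plane waves
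$$
e_k(x,\theta)=\Big(\frac{\rho(\theta)}{2\pi}\Big)^{1/2}e^{ix\xi_k(\theta)}{\bf a}_k(\theta),\qquad k=1,2,
$$
are linearly independent and satisfy $U_0e_k=e^{i\theta}e_k$.
We put ${\bf h}(\theta)={\bf C}^2$ and ${\bf H}=L^2(J;{\bf C}^2)$, and define
$$
\F_0(\theta)f={}^t\big((f,e_1),(f,e_2)\big),\qquad f\in\ell^1.
$$
The adjoint $\F_0(\theta)^*\phi=\phi_1e_1+\phi_2e_2$ is injective from ${\bf h}(\theta)$ to $\ell^{\infty}$, and
\begin{equation}
\F_0(\theta)U_0=e^{i\theta}\F_0(\theta),\qquad U_0^{\pm 1}\F_0(\theta)^*=e^{\pm i\theta}\F_0(\theta)^*.
\label{eq_inter}
\end{equation}

In \cite{Mo}, an element of ${\bf h}(\theta)$ assigns to each $\xi_k(\theta)$ a multiple of ${\bf a}_k(\theta)$, and the inner product carries the weight $\rho(\theta)$.
(Only the band containing $\theta$ contributes, as is made explicit in \cite[\S 3.1]{KKMS}.)
We have just taken orthonormal coordinates in that space, so our $\F_0(\theta)$ is the operator of \cite{Mo}.

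\begin{lemma}
The formula $(\F_0f)(\theta)=\F_0(\theta)f$ extends to a unitary operator $\F_0:\mathcal{H}\to{\bf H}$, which carries $U_0$ to multiplication by $e^{i\theta}$.
\label{lem_F0}
\end{lemma}

Proof.
Remove the points $\gamma/2-\alpha$ and $\gamma/2-\alpha+\pi$ from ${\bf T}$.
On each component of $J$, the maps $\xi_1$ and $\xi_2$ are diffeomorphisms onto the two remaining arcs.
For $\xi$ in these arcs, $\widehat{U}_0(\xi)$ has one eigenvalue over each component of $J$, and the chosen eigenvectors form an orthonormal basis.
Now $(f,e_k)=\rho^{1/2}(\widehat{f}(\xi_k),{\bf a}_k)_{{\bf C}^2}$.
Thus $\F_0$ is the Fourier series, followed by expansion in this basis and the change of variable from $\xi$ to $\theta$.
Each step is unitary.
The last assertion is (\ref{eq_inter}).
\qed

\subsection{Boundary values of the resolvent}

\begin{lemma}
For $f,g\in\ell^1$, the function $(G_0(z)f,g)$ extends continuously from $D_{\pm}$ to $\overline{D_{\pm}}$.
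For $\theta\in J$, the weak $*$ limits
$R_0(\theta\pm i0)=\lim_{\epsilon\downarrow 0}G_0((1\mp\epsilon)e^{i\theta})$ in ${\bf B}(\ell^1;\ell^{\infty})$ satisfy
\begin{equation}
R_0(\theta+i0)-R_0(\theta-i0)=2\pi e^{-i\theta}\F_0(\theta)^*\F_0(\theta).
\label{eq_jump0}
\end{equation}
\label{lem_LAP0}
\end{lemma}

Proof.
By Theorem \ref{thm_apriori} and density, we may take $f$ and $g$ finitely supported.
Let $m(\omega)=(\F_0(\omega)f,\F_0(\omega)g)_{{\bf C}^2}$ on $J$, and $m=0$ elsewhere.
This function is integrable on ${\bf T}$ and smooth on $J$.
For $z=re^{i\theta}\in D_{\pm}$, Lemma \ref{lem_F0} gives
$$
(G_0(z)f,g)=\int_{{\bf T}}\frac{m(\omega)-m(\theta)}{e^{i\omega}-re^{i\theta}}\,d\omega+m(\theta)\int_{{\bf T}}\frac{d\omega}{e^{i\omega}-z}.
$$
As $|e^{i\omega}-re^{i\theta}|^2\geq r|e^{i\omega}-e^{i\theta}|^2$, the first integrand is bounded by a constant multiple of $1+|m(\omega)|$, uniformly in $(r,\theta)\in[1/2,2]\times I$.
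So the first integral is continuous on this whole rectangle, including $r=1$.
The second integral equals $0$ for $r<1$ and $-2\pi/z$ for $r>1$.
Both assertions follow.
\qed

\section{Position-dependent QW}

\subsection{Limiting absorption principle}
The resolvent equations $G=(1-GV)G_0=G_0(1-VG)$ imply
\begin{equation}
G(z)-G(z')=\big(1-G(z)V\big)\big(G_0(z)-G_0(z')\big)\big(1-VG(z')\big).
\label{eq_key}
\end{equation}
Indeed, the right-hand side is $G(z)(1-VG(z'))-(1-G(z)V)G(z')$.

\begin{theorem}
For $f,g\in\ell^1$, the function $(G(z)f,g)$ extends continuously from $D_{\pm}$ to $\overline{D_{\pm}}$.
Hence the weak $*$ limits
$$
R(\theta\pm i0)=\lim_{\epsilon\downarrow 0}G((1\mp\epsilon)e^{i\theta})\in{\bf B}(\ell^1;\ell^{\infty})
$$
exist for every $\theta\in J$.
They are locally bounded and weak $*$ continuous in $\theta$.
\label{thm_LAP}
\end{theorem}

Proof.
By Theorem \ref{thm_apriori} and (\ref{eq_V}), the sequences $(1-VG(z'))f$ and $(1-V^*G(z)^*)g$ are dominated by one summable function $\mu$, independent of $z,z'\in D_{\pm}$.
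Therefore (\ref{eq_key}) gives
$$
\big|((G(z)-G(z'))f,g)\big|\leq\sum_{x,y\in{\bf Z}}\mu(x)\mu(y)\,\|G_0(z)(x,y)-G_0(z')(x,y)\|.
$$
The matrices $G_0(z)(x,y)$ are uniformly bounded by Theorem \ref{thm_apriori}, and each of them is uniformly continuous on $D_{\pm}$ by Lemma \ref{lem_LAP0}.
By dominated convergence, the sum tends to zero as $|z-z'|\to 0$ within $D_{\pm}$.
Thus $(G(z)f,g)$ is uniformly continuous on $D_{\pm}$.
\qed

\subsection{Distorted Fourier transformation}
Fix $\theta\in J$, and abbreviate $R^{\pm}=R(\theta\pm i0)$ and $R_0^{\pm}=R_0(\theta\pm i0)$.
By (\ref{eq_conv}), we may take radial limits in $(U-z)G(z)=1$, in the resolvent equation, in $G(z)^*=-\bar{z}^{-1}G(1/\bar{z})U$, and in (\ref{eq_key}) with $z$ and $z'$ on opposite sides of the circle.
We obtain, on $\ell^1$,
\begin{gather}
(U-e^{i\theta})R^{\pm}=1,\qquad R^{\pm}=R_0^{\pm}-R_0^{\pm}VR^{\pm},\qquad (R^{\pm})^*=-e^{i\theta}R^{\mp}U,
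\label{eq_lim1}\\
R^+-R^-=(1-R^{\mp}V)(R_0^+-R_0^-)(1-VR^{\pm}).
\label{eq_lim2}
\end{gather}
As in \cite{Mo}, the distorted Fourier transformations are
$$
\F_{\pm}(\theta)=\F_0(\theta)(1-VR^{\pm})\ :\ \ell^1\to{\bf h}(\theta).
$$

\begin{lemma}
(1) $\F_{\pm}(\theta)^*=(1-R^{\mp}V)\F_0(\theta)^*$.\\
(2) $R^+-R^-=2\pi e^{-i\theta}\F_{\pm}(\theta)^*\F_{\pm}(\theta)$ for both signs.\\
(3) $(1+R_0^{\mp}V)\F_{\pm}(\theta)^*=\F_0(\theta)^*$.
In particular $\F_{\pm}(\theta)^*$ is injective, and $\F_{\pm}(\theta)$ maps the finitely supported sequences onto ${\bf h}(\theta)$.
\label{lem_Fpm}
\end{lemma}

Proof.
We have $UV^*=-VU_0^*$.
The last identity in (\ref{eq_lim1}) and (\ref{eq_inter}) then give
$$
(R^{\pm})^*V^*\F_0(\theta)^*=e^{i\theta}R^{\mp}VU_0^*\F_0(\theta)^*=R^{\mp}V\F_0(\theta)^*,
$$
which proves (1).
Inserting (\ref{eq_jump0}) into (\ref{eq_lim2}) and using (1), we get (2).
The second identity in (\ref{eq_lim1}) shows that $(1+R_0^{\mp}V)(1-R^{\mp}V)=1$ on $\ell^{\infty}$, which gives the formula in (3).
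As $\F_0(\theta)^*$ is injective, so is $\F_{\pm}(\theta)^*$.
Hence no nonzero vector of ${\bf h}(\theta)={\bf C}^2$ is orthogonal to the image of the finitely supported sequences.
\qed

\section{Wave operator and scattering matrix}

\subsection{Scattering matrix}

\begin{lemma}
The strong limits $W_{\pm}=\lim_{t\to\pm\infty}U^{-t}U_0^t$ exist on $\mathcal{H}$, and so are isometries.
\label{lem_WO}
\end{lemma}

Proof.
Suppose first that $v$ decays exponentially, as in \cite{Mo}.
We use Cook's method.
The vectors $g=\F_0^*\phi$ with $\phi\in C_0^{\infty}(J;{\bf C}^2)$ are dense in $\mathcal{H}$.
For $t\neq 0$, two integrations by parts give
$$
(U_0^tg)(x)=\int_Je^{it\theta}\big(\F_0(\theta)^*\phi(\theta)\big)(x)\,d\theta=O\big((1+x^2)t^{-2}\big).
$$
Hence $\|U^{-t-1}U_0^{t+1}g-U^{-t}U_0^tg\|_2=\|VU_0^tg\|_2=O(t^{-2})$, and the limits exist.

For general summable $v$ we use \cite[Proposition 3.1]{Su}: if the difference of two unitary operators $U$ and $U_0$ is of trace class, then $U^{-t}U_0^t$ converges strongly on the absolutely continuous subspace of $U_0$ as $t\to+\infty$.
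Here $V=S(C-C_0)$ is of trace class, and that subspace is $\mathcal{H}$ by Lemma \ref{lem_F0}.
The pair $U^*$, $U_0^*$ gives the limit $t\to-\infty$.
\qed

\begin{lemma}
For finitely supported $f$, we have $(\F_0W_{\pm}^*f)(\theta)=\F_{\mp}(\theta)f$ for almost every $\theta\in J$.
\label{lem_Abel}
\end{lemma}

Proof.
For $r>0$ with $r\neq 1$, define probability weights on ${\bf Z}$ as follows.
Put $c_r(t)=|1-r|\,r^{-t-1}$ when $r>1$ and $t\geq 0$, or when $r<1$ and $t\leq -1$, and put $c_r(t)=0$ otherwise.
Since $U_0^{-t}U^tf\to W_{\pm}^*f$ weakly as $t\to\pm\infty$, the means
$$
f_r=\sum_{t\in{\bf Z}}c_r(t)U_0^{-t}U^tf
$$
converge weakly to $W_+^*f$ as $r\downarrow 1$, and to $W_-^*f$ as $r\uparrow 1$.

For $z=re^{i\theta}$, the Neumann series of $G(z)$ reads
$$
\sum_{t\in{\bf Z}}c_r(t)e^{-it\theta}U^tf=(e^{i\theta}-z)G(z)f.
$$
It converges in $\ell^1$, because $U^tf$ is supported on $O(1+|t|)$ sites and $\|U^tf\|_2=\|f\|_2$.
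Thus Lemma \ref{lem_F0} and (\ref{eq_inter}) give, for almost every $\theta$,
$$
(\F_0f_r)(\theta)=\F_0(\theta)(e^{i\theta}-z)G(z)f=\F_0(\theta)(U_0-z)G(z)f=\F_0(\theta)(1-VG(z))f.
$$
The right-hand side is uniformly bounded for $z\in D_+\cup D_-$.
By (\ref{eq_conv}), it tends to $\F_-(\theta)f$ as $r\downarrow 1$, and to $\F_+(\theta)f$ as $r\uparrow 1$.
So it converges in $L^2(I;{\bf C}^2)$, and its limits agree on $I$ with the weak limits $\F_0W_{\pm}^*f$.
\qed

\medskip

The scattering operator is ${\bf S}=W_+^*W_-$, and we put $\hS=\F_0{\bf S}\F_0^*$.
The first main theorem is as follows.

\begin{theorem}
For $\theta\in J$, let
$$
\hS(\theta)=1-2\pi e^{i\theta}A(\theta),\qquad
A(\theta)=\F_0(\theta)\big(V^*-VR(\theta-i0)V^*\big)\F_0(\theta)^*.
$$
(1) $\hS(\theta)$ is unitary on ${\bf h}(\theta)$ for every $\theta\in J$, and it is continuous in $\theta$.
Moreover, $\F_-(\theta)=\hS(\theta)\F_+(\theta)$.\\
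(2) For $\phi\in{\bf H}$, the element $\hS\phi$ of ${\bf H}$ is the function $\theta\mapsto\hS(\theta)\phi(\theta)$.
Thus $\hS(\theta)$ is the S-matrix, and continuity determines it at every point of $J$.
\label{thm_S}
\end{theorem}

Proof.
By definition $A(\theta)=\F_-(\theta)V^*\F_0(\theta)^*$, so $A(\theta)^*=\F_0(\theta)V\F_-(\theta)^*$.
Lemma \ref{lem_Fpm} (2) yields
$$
\F_+(\theta)-\F_-(\theta)=-\F_0(\theta)V(R^+-R^-)=-2\pi e^{-i\theta}A(\theta)^*\F_-(\theta),
$$
that is, $\F_+(\theta)=\hS(\theta)^*\F_-(\theta)$.
The two signs in Lemma \ref{lem_Fpm} (2) also show that $|\F_+(\theta)f|=|\F_-(\theta)f|$ for all $f\in\ell^1$.
Since $\F_-(\theta)$ is onto, $\hS(\theta)^*$ is an isometry of ${\bf C}^2$.
Hence $\hS(\theta)$ is unitary and $\F_-(\theta)=\hS(\theta)\F_+(\theta)$.
For fixed $\psi\in{\bf C}^2$, the map $\theta\mapsto V^*\F_0(\theta)^*\psi\in\ell^1$ is continuous by (\ref{eq_V}).
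With Theorem \ref{thm_LAP}, this gives the continuity of $A(\theta)$ and proves (1).

By (1) and Lemma \ref{lem_Abel}, we have
$$
\F_0W_+^*f=\hS(\cdot)\,\F_0W_-^*f
$$
for finitely supported $f$.
Both sides are bounded operators applied to $f$, so the equality holds on $\mathcal{H}$.
Taking $f=W_-\F_0^*\phi$ and using $W_-^*W_-=1$, we obtain (2).
\qed

\subsection{Generalized eigenfunction}
The second main theorem is now a count of dimensions.

\begin{theorem}
For every $\theta\in J$, we have $\F_{\pm}(\theta)\mathcal{B}({\bf Z})={\bf h}(\theta)$ and
$$
\{u\in\mathcal{B}^*({\bf Z})\ ;\ (U-e^{i\theta})u=0\}=\F_{\pm}(\theta)^*{\bf h}(\theta).
$$
\label{thm_ef}
\end{theorem}

Proof.
The first assertion is contained in Lemma \ref{lem_Fpm} (3).
Let $u_0=\F_0(\theta)^*\phi$.
By Lemma \ref{lem_Fpm} (1), (\ref{eq_inter}) and (\ref{eq_lim1}),
$$
(U-e^{i\theta})\F_{\pm}(\theta)^*\phi=(U-e^{i\theta})(u_0-R^{\mp}Vu_0)=Vu_0-Vu_0=0.
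$$
Thus $\F_{\pm}(\theta)^*$ maps ${\bf C}^2$ injectively into the space of all solutions.
By Lemma \ref{lem_bdd}, this space is two-dimensional and lies in $\ell^{\infty}\subset\mathcal{B}^*({\bf Z})$.
\qed

\medskip

Finally, we recover the decomposition of \cite[\S 5.2]{Mo}, in which the S-matrix sends the incoming data of a generalized eigenfunction to its outgoing data.

\begin{corollary}
Let $\theta\in J$, $\phi\in{\bf h}(\theta)$ and $u=\F_+(\theta)^*\phi$.
Take $f^{in}\in\ell^1$ with $\F_0(\theta)f^{in}=\phi$, and put $f^{out}=f^{in}+2\pi e^{-i\theta}Vu$.
Then
$$
u=\frac{e^{i\theta}}{2\pi}\big(R_0(\theta+i0)f^{in}-R_0(\theta-i0)f^{out}\big),\qquad
\F_0(\theta)f^{out}=\hS(\theta)\phi.
$$
\end{corollary}

Proof.
Lemma \ref{lem_Fpm} (3) gives $u=\F_0(\theta)^*\F_0(\theta)f^{in}-R_0^-Vu$, and (\ref{eq_jump0}) turns this into the first formula.
By Theorem \ref{thm_S} (1) and Lemma \ref{lem_Fpm} (2),
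$$
(\hS(\theta)-1)\F_+(\theta)=\F_0(\theta)V(R^+-R^-)=2\pi e^{-i\theta}\F_0(\theta)V\F_+(\theta)^*\F_+(\theta).
$$
Since $\F_+(\theta)$ is onto, $\hS(\theta)\phi=\phi+2\pi e^{-i\theta}\F_0(\theta)Vu$, which is the second formula.
\qed

\end{document}
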